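\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\scf}{\operatorname{sc}}
\newcommand{\tih}{\widetilde{h}}

\begin{document}

\title[A short route to the CUE characteristic polynomial]
{A short route to the moments of the characteristic polynomial of a random unitary matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
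Barhoumi-Andr\'eani expressed the leading coefficient of the Keating-Snaith
moments as an integral against a squared Vandermonde determinant. We prove his
theorem in one page, by showing that the limit and the integral are the same
$k\times k$ determinant. No symmetric function theory is used and no limit is
exchanged with an integral. With one further inequality, a single statement
gives his integrals for:
\begin{itemize}
\item the mid-secular coefficients,
\item the matrix integral attached to sums of divisor functions,
\item the moments of moments.
\end{itemize}
The asymptotics of truncations, autocorrelations, ratios and derivatives follow
in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical motivations}

Let $U_N$ be a Haar-distributed unitary matrix of size $N$, and let
$Z_N(z):=\det(I-zU_N)$. Keating and Snaith \cite{KS} proposed $Z_N$ as a model for
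the Riemann $\zeta$ function. Their conjecture on the moments of $\zeta$ rests on
the asymptotics
\[
\E|Z_N(1)|^{2k}\sim M_kN^{k^2},\qquad M_k:=\prod_{j=0}^{k-1}\frac{j!}{(j+k)!}.
\]
Many other functionals of $Z_N$ have since been studied, most often one at a time.
Barhoumi-Andr\'eani \cite{BA} showed that their limits share one form. To state
it, we write $\Delta(x):=\prod_{a<b}(x_a-x_b)$ and, for a function $\Phi$ on $\R^k$,
\begin{equation}\label{eq:form}
\mathcal I_k(\Phi):=\frac{(2\pi)^{k(k-1)}}{k!}\int_{\R^{k-1}}
\Phi(x)\,\Delta(x)^2\,dx_2\cdots dx_k,\qquad x=(0,x_2,\dots,x_k).
\end{equation}
For $k=1$ this means $\Phi(0)$. The functions $\Phi$ are built from
\begin{equation}\label{eq:hinf}
h^{(\kappa)}_{c,\infty}(x):=c^{k\kappa}\int_\R e^{i\pi c(k\kappa-2)y}
\prod_{j=1}^k\sinc\big(\pi c(y+x_j)\big)^\kappa\,dy,
\qquad \sinc t:=\frac{\sin t}{t}.
\end{equation}

\subsection{The main result}

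Our first aim is a short proof of the theorem stated in \cite[\S\,1.3]{BA} and
proved in \cite[\S\,4.1]{BA}.

\begin{theorem}[Keating-Snaith moments in integral form]\label{thm:main}
For every integer $k\geq1$,
\[
\lim_{N\to\infty}\frac{\E|Z_N(1)|^{2k}}{N^{k^2}}=\mathcal I_k(\Phi),\qquad
\Phi(x):=e^{2i\pi(k^2-1)(x_2+\dots+x_k)}\,h^{(2k)}_{k,\infty}(x),
\]
and the integral converges absolutely.
\end{theorem}

In \cite{BA} this theorem is the prototype for a family of results. Our second aim
is to keep that generality. Theorem~\ref{thm:coeff} below gives the limit of a
product of Fourier coefficients of powers of $Z_N$. It contains the theorems of
\cite{BA} on mid-secular coefficients, divisor sums and moments of moments.

\subsection{Comparison with the literature}

\begin{itemize}
\item The \textit{reproducing kernel method} of \cite{BA} is the only earlier
proof of Theorem~\ref{thm:main} that we know. It passes from $U(N)$ to $U(k)$
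through Schur functions and rescales the resulting integral. The exchange of limit
and integral relies on a beta-gamma representation of \eqref{eq:hinf} and on an
integrability criterion. Our proof of Theorem~\ref{thm:main} needs none of these
steps.

\item \textit{Product formulas} for $\E|Z_N(1)|^{2k}$ come from the Selberg
integral \cite{KS}, from the dual Cauchy identity and Weyl's dimension formula
\cite{BG}, or from a recursive construction of the Haar measure \cite{BHNY}. They
give the limit as $M_k$. To reach Theorem~\ref{thm:main} from them, one must still
evaluate $\mathcal I_k(\Phi)$. We need no product formula on either side.

\item The \textit{determinants} that we use are classical. The identity behind
Lemma~\ref{lem:dual} goes back to Baxter and Schmidt \cite{BS}; it is also the
equality of the two Jacobi-Trudi formulas for a rectangular partition. The
determinants in \eqref{eq:binom} and \eqref{eq:Dk} are the values at the origin of
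the Laguerre determinant of Winn \cite{Winn} and of the Bessel determinant of
Conrey, Rubinstein and Snaith \cite{CRS}. In \cite[\S\,5.1.2]{BA}, after the
theorem has been proved, $\mathcal I_k(\Phi)$ is rewritten as a Hankel determinant
of size $k-1$ in the derivatives of a spline. Our Step~2 is a variant of that
computation. The observation made here is that, at size $k$, the entries are
reciprocal factorials, so that the computation proves the theorem.

\item \textit{Contour integrals and lattice point counts} give the asymptotics for
divisor sums \cite{KRRR,BC}, moments of moments \cite{BK,AK} and truncations
\cite{CG,HL}, with constants of other shapes. Assiotis and Najnudel \cite{AN} treat
moments of moments for real exponents and all circular $\beta$-ensembles by
probabilistic methods.
\end{itemize}

\subsection{Presentation of the method}

Both sides of Theorem~\ref{thm:main} equal
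\begin{equation}\label{eq:Dk}
D_k:=(-1)^{k(k-1)/2}\det\left(\frac1{(2k-1-a-b)!}\right)_{0\leq a,b<k}.
\end{equation}
On the left, the entries are the leading coefficients of the finite differences of
a polynomial with leading term $n^{2k-1}/(2k-1)!$. On the right, they are the
derivatives of $s^{2k-1}/(2k-1)!$ at $s=1$.

For Theorem~\ref{thm:coeff} we follow \cite{BA} in rescaling an integral over $k$
circles. One elementary inequality, Lemma~\ref{lem:bound}, then replaces the
probabilistic representations and the integrability criteria.

\subsection{Organisation of the paper}

Section~\ref{sec:not} recalls two standard integration formulas, and
Section~\ref{sec:theory} proves the duality. With \S\,\ref{sec:KS}, they make up
the whole proof of Theorem~\ref{thm:main}. The rest of Section~\ref{sec:app} treats
the other functionals, using the two lemmas of Annex~\ref{sec:annex}.
Section~\ref{sec:rem} compares our statements with those of \cite{BA}.

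\section{Notations and prerequisites}\label{sec:not}

We write $\e(t):=e^{2i\pi t}$, and $[z^n]f$ for the coefficient of $z^n$ in $f$.
The unit circle is $\U$, and $du$ is the uniform probability measure on $\U^m$.

Expanding the two Vandermonde determinants gives the identities of Heine and
Andr\'eief (see e.g.\ \cite{Diaconis}):
\begin{align}
\frac1{m!}\int_{\U^m}|\Delta(u)|^2\prod_{j=1}^m\varphi(u_j)\,du
&=\det\big(\widehat\varphi_{a-b}\big)_{0\leq a,b<m},\label{eq:heine}\\
\frac1{m!}\int_{\R^m}\Delta(t)^2\prod_{j=1}^m w(t_j)\,dt
&=\det\Big(\int_\R t^{a+b}w(t)\,dt\Big)_{0\leq a,b<m}.\label{eq:andreief}
\end{align}
Here $\varphi$ is continuous on $\U$, with Fourier coefficients
$\widehat\varphi_n$. The function $(1+|t|)^{2m-2}w(t)$ is assumed integrable, so
that both sides of \eqref{eq:andreief} converge absolutely. By Weyl's integration
formula, the left side of \eqref{eq:heine} is $\E\det\varphi(U_m)$.

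Since $\overline{Z_N(z)}=\det(I-\bar zU_N^{-1})$, we have the functional equation
\begin{equation}\label{eq:FE}
\overline{Z_N(z)}=\bar z^{\,N}\det(-U_N)^{-1}Z_N(1/\bar z).
\end{equation}

\section{Theory}\label{sec:theory}

\begin{lemma}[Duality]\label{lem:dual}
Let $f(t)=\sum_nf_nt^n$ be analytic near the closed unit disc, with $f(0)=1$. Write
$1/f(t)=\sum_ng_nt^n$ near $0$, with $f_n=g_n=0$ for $n<0$. Then
\[
\E\big(\det(-U_N)^{-k}\det f(U_N)\big)=\det\big(g_{N+a-b}\big)_{0\leq a,b<k}.
\]
\end{lemma}

\begin{proof}
Let $F:=(f_{k+a-b})_{0\leq a,b<N}$ and $G:=(g_{N+a-b})_{0\leq a,b<k}$. By
\eqref{eq:heine}, the left side is $(-1)^{kN}\det F$. The matrix
$T:=(f_{a-b})_{0\leq a,b<N+k}$ is unitriangular, with inverse $(g_{a-b})$. Let $W$
consist of the first $k$ columns of $T^{-1}$, followed by the first $N$ columns of
the identity. Then
\[
W=\begin{pmatrix}*&I_N\\ G&0\end{pmatrix},\qquad
TW=\begin{pmatrix}I_k&*\\ 0&F\end{pmatrix},
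\]
so that $\det F=\det W=(-1)^{kN}\det G$.
\end{proof}

Put $\nabla g_n:=g_n-g_{n-1}$. In $G$, replace each row $a$ by
$\sum_r(-1)^{a-r}\binom ar(\text{row }r)$, and then each column $b$ by
$\sum_r(-1)^r\binom br(\text{column }r)$. These operations are triangular, with
diagonal coefficients $1$ and $(-1)^b$. Hence
\begin{equation}\label{eq:diff}
\det\big(g_{N+a-b}\big)_{0\leq a,b<k}
=(-1)^{k(k-1)/2}\det\big(\nabla^{a+b}g_{N+a}\big)_{0\leq a,b<k}.
\end{equation}

\section{Applications}\label{sec:app}

\subsection{The Keating-Snaith theorem}\label{sec:KS}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Step 1: the limit is $D_k$.} By \eqref{eq:FE},
$|Z_N(1)|^{2k}=\det(-U_N)^{-k}\det f(U_N)$ with $f(t)=(1-t)^{2k}$. For this $f$,
the sequence $\nabla^mg_n$ has generating series $(1-t)^{m-2k}$.
Lemma~\ref{lem:dual} and \eqref{eq:diff} therefore give
\begin{equation}\label{eq:binom}
\E|Z_N(1)|^{2k}=(-1)^{k(k-1)/2}
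\det\left(\binom{N+2k-1-b}{2k-1-a-b}\right)_{0\leq a,b<k}.
\end{equation}
The $(a,b)$ entry is a polynomial in $N$ with leading term
$N^{2k-1-a-b}/(2k-1-a-b)!$. Along any permutation, the degrees add up to
$k(2k-1)-k(k-1)=k^2$. Thus \eqref{eq:binom} equals $D_kN^{k^2}+O(N^{k^2-1})$.

\medskip
\textit{Step 2: the integral is $D_k$.} Let
\[
w(t):=\e\big((k^2-1)t\big)\,\big(k\sinc(\pi kt)\big)^{2k}
=\e(-t)\Big(\int_0^k\e(st)\,ds\Big)^{2k}.
\]
This function is bounded and is $O(|t|^{-2k})$. With $x_1=0$, the definition
\eqref{eq:hinf} says that $\Phi(x)=\int_\R\prod_{j=1}^kw(y+x_j)\,dy$. The
substitution $t_j=y+x_j$ has Jacobian $1$ and leaves $\Delta$ unchanged. By
\eqref{eq:andreief}, with absolute convergence throughout,
\begin{align*}
\mathcal I_k(\Phi)&=\frac{(2\pi)^{k(k-1)}}{k!}\int_{\R^k}\Delta(t)^2\prod_{j=1}^kw(t_j)\,dt\\
&=(-1)^{k(k-1)/2}\det\Big(\int_\R(-2i\pi t)^{a+b}w(t)\,dt\Big)_{0\leq a,b<k}.
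\end{align*}
The convolution of $2k$ copies of $\mathbf 1_{[0,k]}$ equals $s^{2k-1}/(2k-1)!$ on
$[0,k]$. Fourier inversion therefore gives
\[
\int_\R\e\big((1-s)t\big)\,w(t)\,dt=\frac{s^{2k-1}}{(2k-1)!},\qquad 0\leq s\leq k.
\]
The decay of $w$ allows $a+b\leq2k-2$ differentiations under the integral sign. At
$s=1$ they show that the $(a,b)$ entry above is $1/(2k-1-a-b)!$. Hence
$\mathcal I_k(\Phi)=D_k$.
\end{proof}

\begin{remark}
The value of $D_k$ was not needed, but it is easily found. Reversing the columns
gives $D_k=\det(1/(k+b-a)!)$. After multiplying column $b$ by $(k+b)!$, the $(a,b)$
entry is a monic polynomial of degree $a$ evaluated at $b$. The resulting
Vandermonde determinant is $\prod_{j<k}j!$, so $D_k=M_k$.
\end{remark}

\subsection{Products of Fourier coefficients}

For $c\geq0$ and $x\in\R^k$, put
\begin{equation}\label{eq:htilde}
\tih^{(\kappa)}_c(x):=\int_\R\e(-cy)\prod_{j=1}^k
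\Big(\int_0^c\e\big(s(x_j+y)\big)\,ds\Big)^\kappa dy .
\end{equation}
For $c>0$ this is $e^{i\pi c\kappa\sum_jx_j}h^{(\kappa)}_{c,\infty}(x)$. Fix
$k\geq2$ and positive integers $\kappa_1,\dots,\kappa_p$ with sum $2k$. For integers
$n_1,\dots,n_p\geq0$, define
\[
K_N(n):=\E\Big(\det(-U_N)^{-k}\prod_{r=1}^p[z^{n_r}]Z_N(z)^{\kappa_r}\Big).
\]
By rotation invariance, $K_N(n)=0$ unless $\sum_rn_r=kN$.

\begin{theorem}[Products of Fourier coefficients]\label{thm:coeff}
One has $|K_N(n)|\leq C_kN^{k^2+1-p}$. If $\sum_rn_r=kN$ and $n_r/N\to c_r$ for
each $r$, then
\[
\frac{K_N(n)}{N^{k^2+1-p}}\longrightarrow\mathcal F(c):=\mathcal I_k(\Phi_c),\qquad
\Phi_c(x):=\e\Big(-\sum_jx_j\Big)\prod_{r=1}^p\tih^{(\kappa_r)}_{c_r}(x),
\]
and the integral converges absolutely.
\end{theorem}

\begin{proof}
Let $h^{(\kappa)}_n(u):=[z^n]\prod_{j=1}^k(1-zu_j)^{-\kappa}$. Apply
Lemma~\ref{lem:dual} to $f(t)=\prod_r(1-z_rt)^{\kappa_r}$ with $|z_r|<1$. Rewrite
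the determinant by \eqref{eq:heine}, with $m=k$ and $\varphi(u)=u^{-N}/f(u)$.
Comparing the coefficients of $\prod_rz_r^{n_r}$ gives
\[
K_N(n)=\frac1{k!}\int_{\U^k}(u_1\cdots u_k)^{-N}
\prod_{r=1}^ph^{(\kappa_r)}_{n_r}(u)\,|\Delta(u)|^2\,du .
\]
When $\sum_rn_r=kN$, the integrand is invariant under a common rotation of the
$u_j$. We may thus take $u_j=\e(x_j/N)$ with $x_1=0$, and obtain
\begin{gather*}
\frac{K_N(n)}{N^{k^2+1-p}}=\frac1{k!}\int_{[-N/2,N/2]^{k-1}}G_N(x)\,dx,\\
G_N(x):=\e\Big(-\sum_jx_j\Big)
\prod_{r=1}^p\frac{h^{(\kappa_r)}_{n_r}(u)}{N^{k\kappa_r-1}}\;N^{k(k-1)}|\Delta(u)|^2 .
\end{gather*}
By Lemma~\ref{lem:limit}, $G_N(x)\to(2\pi)^{k(k-1)}\Phi_c(x)\Delta(x)^2$ for every $x$.

Let $P_a:=\prod_b(1+N|u_a-u_b|)$ and $P:=\min_aP_a$. Since $\sum_r\kappa_r=2k$,
Lemma~\ref{lem:bound} gives
\begin{equation}\label{eq:dom}
|G_N|\leq C\,P^{-2k}P^{2k-2}\leq C\sum_{a=1}^kP_a^{-2}.
\end{equation}
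Fix $a$ and write $u_b/u_a=\e(\xi_b/N)$ with $|\xi_b|\leq N/2$. The map
$x\mapsto(\xi_b)_{b\neq a}$ is a measure-preserving automorphism of
$(\R/N\Z)^{k-1}$. Moreover $P_a\geq\prod_{b\neq a}(1+4|\xi_b|)$ and
$|x_j|\leq|\xi_j|+|\xi_1|$. So $\max_j|x_j|>R$ forces $\max_b|\xi_b|>R/2$, and
\[
\int_{\max_j|x_j|>R}|G_N(x)|\,dx\leq\frac{C'}{1+R}\qquad(R\geq0),
\]
uniformly in $N$ and $n$. The case $R=0$ is the bound on $K_N$. By Fatou's lemma
the limit of $G_N$ satisfies the same tail bound. On $[-R,R]^{k-1}$, bounded
convergence applies because of \eqref{eq:dom}. Letting $R\to\infty$ ends the proof.
\end{proof}

\subsection{Mid-secular coefficients, divisor sums and moments of moments}

The secular coefficients are $\scf_n:=(-1)^n[z^n]Z_N(z)$.

\begin{corollary}[{The limits of \cite[\S\S\,4.4, 4.9, 4.10]{BA}}]\label{cor:three}
Let $k,\beta$ be positive integers, and write $\sigma:=\sum_jx_j$.
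\begin{enumerate}
\item For $k\geq2$ and $0<\rho<1$,
\[
\frac{\E|\scf_{\lfloor\rho N\rfloor}|^{2k}}{N^{(k-1)^2}}\longrightarrow
\mathcal{SC}^{(k)}_\rho:=\mathcal I_k\Big(e^{i\pi(k-2)\sigma}
\big(h^{(1)}_{\rho,\infty}\,h^{(1)}_{1-\rho,\infty}\big)^k\Big).
\]
\item For $k\geq2$ and $0\leq c\leq k$,
\[
\frac{\E\big|[z^{\lfloor cN\rfloor}]Z_N(z)^k\big|^2}{N^{k^2-1}}\longrightarrow
\mathcal I_k\Big(e^{-2i\pi\sigma}\,\tih^{(k)}_c\,\tih^{(k)}_{k-c}\Big).
\]
\item For $k\beta\geq2$,
\[
\frac{\E\Big[\big(\int_\U|Z_N(u)|^{2\beta}du\big)^k\Big]}{N^{k^2\beta^2+1-k}}\longrightarrow
\mathcal I_{k\beta}\Big(e^{2i\pi(k\beta^2-1)\sigma}\big(h^{(2\beta)}_{\beta,\infty}\big)^k\Big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:FE},
\begin{equation}\label{eq:conj}
\begin{aligned}
\overline{[z^n]Z_N^\kappa}&=\det(-U_N)^{-\kappa}\,[z^{\kappa N-n}]Z_N^\kappa,\\
\int_\U|Z_N(u)|^{2\beta}du&=\det(-U_N)^{-\beta}\,[z^{\beta N}]Z_N^{2\beta}.
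\end{aligned}
\end{equation}
Each expectation is therefore a value of $K_N$, and Theorem~\ref{thm:coeff} applies
with the following parameters.
\begin{center}
\begin{tabular}{|c|c|c|c|l|}
\hline
Case & $k$ of Theorem~\ref{thm:coeff} & $p$ & $\kappa_r$ & $n_r$\\ \hline
(1) & $k$ & $2k$ & $1$ & $\lfloor\rho N\rfloor$ and $N-\lfloor\rho N\rfloor$, each $k$ times\\
(2) & $k$ & $2$ & $k$ & $\lfloor cN\rfloor$ and $kN-\lfloor cN\rfloor$\\
(3) & $k\beta$ & $k$ & $2\beta$ & all equal to $\beta N$\\ \hline
\end{tabular}
\end{center}
\end{proof}

\subsection{The truncated characteristic polynomial}

Let $T:=\lfloor\rho N\rfloor$ with $0<\rho<1$, and let
$Z_{N,T}(z):=\sum_{n\leq T}\scf_n(-z)^n$. In this subsection $K_N$ and $\mathcal F$
are taken with $p=2k$ and all $\kappa_r=1$, and $|n|$ is the sum of the coordinates
of $n$.

\begin{corollary}[Truncations]\label{cor:trunc}
For $k\geq2$, $s\in\R$ and $\lambda>1$,
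\begin{align*}
\frac{\E|Z_{N,T}(e^{s/N})|^{2k}}{N^{k^2}}&\longrightarrow
\int_{\substack{c,c'\in[0,\rho]^k\\ |c|=|c'|}}
e^{2s|c|}\,\mathcal F(c,1-c')\,dc_1\cdots dc_k\,dc'_1\cdots dc'_{k-1},\\
\frac{\E|Z_{N,T}(\lambda)|^{2k}}{\lambda^{2kT}N^{(k-1)^2}}&\longrightarrow
\mathcal{SC}^{(k)}_\rho\sum_{m\geq0}\binom{m+k-1}{k-1}^2\lambda^{-2m}.
\end{align*}
\end{corollary}

\begin{proof}
For $z>0$, \eqref{eq:conj} gives
$\E|Z_{N,T}(z)|^{2k}=\sum z^{2|n|}K_N(n,N-n')$, where the sum runs over
$n,n'\in\{0,\dots,T\}^k$ with $|n|=|n'|$. For $z=e^{s/N}$ this is a Riemann sum in
$2k-1$ variables. For $z=\lambda$, substitute $n=T-j$ and $n'=T-j'$, and group the
terms by $m=|j|=|j'|$. In both cases Theorem~\ref{thm:coeff} supplies the pointwise
limit and the uniform bound needed for dominated convergence.
\end{proof}

The last series is ${}_2F_1(k,k;1;\lambda^{-2})$, as in \cite[\S\,4.6]{BA}.

\subsection{Autocorrelations, ratios and derivatives}

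Step~1 of \S\,\ref{sec:KS} extends to any rational $f$ at the microscopic scale.
Exact formulas for these averages are well known \cite{Day,BG}.

\begin{proposition}[Microscopic ratios]\label{prop:ratio}
Let $k,\ell\geq1$ and $m\geq0$. Locally uniformly in $x\in\C^\ell$ and in
$y\in\C^m$ with all $\operatorname{Re}y_r<0$,
\begin{multline*}
\frac1{N^{k(\ell-m-k)}}\,\E\left(\det(-U_N)^{-k}
\frac{\prod_jZ_N(e^{x_j/N})}{\prod_rZ_N(e^{y_r/N})}\right)\\
\longrightarrow(-1)^{k(k-1)/2}\det\left(\oint v^{a+b}e^v\,
\frac{\prod_r(v-y_r)}{\prod_j(v-x_j)}\,\frac{dv}{2i\pi}\right)_{0\leq a,b<k},
\end{multline*}
where the contour is a positively oriented circle around all the $x_j$.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:dual} and \eqref{eq:diff} with
$f(t)=\prod_j(1-e^{x_j/N}t)/\prod_r(1-e^{y_r/N}t)$. The entry
$\nabla^{a+b}g_{N+a}$ is the residue at $0$ of $t^{-N-a-1}(1-t)^{a+b}/f(t)$. For
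large $N$ this function is $O(t^{-2})$ at infinity, so the entry is minus the sum of
the residues at the points $e^{-x_j/N}$. With $t=e^{-v/N}$, it equals
\[
\frac1N\oint e^{(N+a)v/N}(1-e^{-v/N})^{a+b}\,
\frac{\prod_r(1-e^{(y_r-v)/N})}{\prod_j(1-e^{(x_j-v)/N})}\,\frac{dv}{2i\pi}.
\]
Since $N(1-e^{-v/N})\to v$ locally uniformly, this quantity divided by
$N^{\ell-m-1-a-b}$ tends to the stated entry. Along any permutation the exponents
add up to $k(\ell-m-k)$.
\end{proof}

By \eqref{eq:FE}, the case $m=0$ gives the microscopic autocorrelations. The
convergence is locally uniform and the functions are analytic, so it may be
differentiated in $x$. This gives the limits of the even joint moments of the
derivatives of $Z_N$ at $1$. Explicit combinatorial formulas for those limits are in
\cite{GMS,Snape}.

\section{Final remarks}\label{sec:rem}

\subsection{Comparison of the statements}

Theorem~\ref{thm:main} and parts (1) and (3) of Corollary~\ref{cor:three} have
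exactly the limits printed in \cite{BA}. Part (2) has the limit reached in the proof
of \cite[\S\,4.9]{BA}; the statement there has $h$ in place of $\tih$. The second
limit of Corollary~\ref{cor:trunc} is that of \cite{BA}, with the normalisation
$\lambda^{2kT}$ used in its proof.

The first limit of Corollary~\ref{cor:trunc} and Proposition~\ref{prop:ratio} are
written in other forms, which we have not matched with the printed ones. In the
ratios we keep the poles off the unit circle, so that the expectation exists. We do
not treat the polytope volumes or the number-theoretic annex of \cite{BA}.

\subsection{On the domination}

The domination of \cite[\S\,A.4]{BA} bounds the error in Lemma~\ref{lem:limit} by a
multiple of $|h^{(\kappa)}_{c,\infty}(x)|$. As stated, it fails at zeros of this
function. For $k=2$, $\kappa=c=1$ and $x=(0,1)$, the limit is
$\int_0^1\e(s)\,ds=0$, whereas $h^{(1)}_N(1,\e(1/N))=1$ for all $N\geq2$. The
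majorant of Lemma~\ref{lem:bound} has no zeros.

\appendix

\section{Two lemmas on complete homogeneous polynomials}\label{sec:annex}

For $u\in\U^d$, let $h_n(u)$ be the sum of all the monomials of degree $n$ in
$u_1,\dots,u_d$. Then $h^{(\kappa)}_n(u_1,\dots,u_k)$ is $h_n$ evaluated on the list
in which each $u_j$ is repeated $\kappa$ times.

\subsection{The pointwise limit}

The first lemma is from \cite[\S\,A.2]{BA}. We include a direct proof.

\begin{lemma}[Rescaling]\label{lem:limit}
If $k\geq2$, $x\in\R^k$ and $n/N\to c\geq0$, then
\[
N^{1-k\kappa}\,h^{(\kappa)}_n\big(\e(x_1/N),\dots,\e(x_k/N)\big)
\longrightarrow\tih^{(\kappa)}_c(x).
\]
\end{lemma}

\begin{proof}
By repeating variables we may take $\kappa=1$. The left side is a Riemann sum for
the integral of $\e(\sum_js_jx_j)\,ds_1\cdots ds_{k-1}$ over
$\{s_j\geq0,\ \sum_js_j=c\}$. This integral is the value at $c$ of the convolution of
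the $k$ functions $\mathbf 1_{[0,c]}(s)\,\e(sx_j)$. As $k\geq2$, the convolution is
continuous and has an integrable Fourier transform. Fourier inversion gives
\eqref{eq:htilde}.
\end{proof}

\subsection{The uniform bound}

The second lemma is a pointwise bound on the characters of symmetric powers. For
bounds on all the characters of $SU(3)$, see \cite{Zhang}.

\begin{lemma}[Domination]\label{lem:bound}
For $u\in\U^d$ and $N\geq1$, let $\delta_{ab}:=1+N|u_a-u_b|$ and
$P(u):=\min_a\prod_b\delta_{ab}$. Then, for $0\leq n\leq AN$,
\[
|h^{(\kappa)}_n(u)|\leq C_{d,\kappa,A}\,\frac{N^{d\kappa-1}}{P(u)^\kappa},
\qquad N^{d(d-1)}|\Delta(u)|^2\leq P(u)^{2d-2}.
\]
\end{lemma}

\begin{proof}
The triangle inequality gives $N|u_b-u_c|\leq\delta_{ab}\delta_{ac}$. Multiplying
over $b<c$, with the minimising index $a$, proves the second bound.

Repeating each variable $\kappa$ times turns $P$ into $P^\kappa$, so it is enough to
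prove the first bound for $\kappa=1$. We use induction on $d$, for all $A$ at once.
The case $d=1$ is trivial. For $d\geq2$, choose $a,b$ such that $D:=|u_a-u_b|$ is
maximal. If $ND\leq1$, then $P(u)\leq2^{d-1}$, and the trivial bound
$|h_n(u)|\leq(n+1)^{d-1}$ suffices.

Suppose that $ND>1$, and let $u^{(a)}$ be $u$ with $u_a$ removed. From
\[
\frac1{1-tu_a}-\frac1{1-tu_b}=\frac{t(u_a-u_b)}{(1-tu_a)(1-tu_b)}
\]
we get $(u_a-u_b)\,h_n(u)=h_{n+1}(u^{(b)})-h_{n+1}(u^{(a)})$. Each $\delta$ is at
most $1+ND\leq2ND$, so $P(u^{(a)})$ and $P(u^{(b)})$ are both at least
$P(u)/(2ND)$. The induction hypothesis, with $A+1$ in place of $A$, yields
\[
|h_n(u)|\leq\frac2D\cdot C\,N^{d-2}\cdot\frac{2ND}{P(u)}=\frac{4C\,N^{d-1}}{P(u)}.
\qedhere
\]
\end{proof}

\end{document}
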